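# Stability of Multiparametric Dissipative Scattering Systems in $\ell^p$ and in the Maximum Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p\in[1,\infty]$ we determine which finite-dimensional two-parametric linear stationary dynamical systems have finite $\ell^p$ gain. The answer is a finite algebraic test on two integers attached to each singular branch of the transfer function. For $p=\infty$ it solves the problem of bounded-input bounded-output stability in the presence of nonessential singularities of the second kind. For any number $N$ of parameters we prove a necessary and sufficient Dini-type condition for this stability. We also show that smoothness of order $(N-1)/2$ is sufficient, and that this order is sharp.

**Keywords:** dissipative systems, BIBO stability, rational functions on the polydisc, Fourier multipliers

**AMS Subject Classification:** 93C35, 93D25, 42B15, 32A08

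## 0. Introduction and preliminaries

This paper studies when a multiparametric linear stationary dynamical system (LSDS) that is stable in the energy norm is also stable in other norms. Following Kalyuzhniy [K], an LSDS with time $t\in\mathbb Z^N$ is given by

$$
x(t)=\sum_{k=1}^N\big(A_kx(t-e_k)+B_k\phi^-(t-e_k)\big),\qquad 
\phi^+(t)=\sum_{k=1}^N\big(C_kx(t-e_k)+D_k\phi^-(t-e_k)\big).
$$

With the notation $z\mathbf A=\sum z_kA_k$, its transfer function is

$$\theta(z)=z\mathbf D+z\mathbf C(I-z\mathbf A)^{-1}z\mathbf B .$$

The system is *dissipative* (*conservative*) if the block pencil formed by $\zeta\mathbf A,\zeta\mathbf B,\zeta\mathbf C,\zeta\mathbf D$ is contractive (unitary) for all $\zeta\in\mathbb T^N$.

We take all spaces finite-dimensional and treat the entries of $\theta$ separately. Thus $\theta=P/Q$ with coprime scalar polynomials $P,Q$. For a system starting at rest, $\phi^+$ is the convolution of $\phi^-$ with the Maclaurin coefficients of $\theta$. We call $\theta$ *$\ell^p$-stable* if this convolution is bounded on $\ell^p(\mathbb Z^N)$. The cases $p=1$ and $p=\infty$ both mean that the coefficients are absolutely summable. This is *bounded-input bounded-output (BIBO) stability*.

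By duality and interpolation, $\ell^p$-stability implies $\ell^2$-stability, that is, boundedness of $\theta$ on $\mathbb D^N$. Dissipative systems have this property [K]. For $N=2$, the realization theorem of [K] and Andô's theorem [An] give a converse: after scaling, a bounded $\theta$ with $\theta(0)=0$ has a conservative realization, possibly infinite-dimensional. For $N\ge3$ a contractive $\theta$ need not have a dissipative realization [Ju]. **We assume throughout that $\theta$ is bounded on $\mathbb D^N$.**

For $N=1$ a bounded rational function has no poles on the circle, and all these notions of stability coincide. For $N\geq2$, $P$ and $Q$ may vanish together on the torus. Such points are called nonessential singularities of the second kind. Goodman [G] showed that

$$\frac{(1-z_1)^8(1-z_2)^8}{2-z_1-z_2}\ \text{ is BIBO stable, while }\ \frac{(1-z_1)(1-z_2)}{2-z_1-z_2}\ \text{ is not.}$$

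Deciding stability in the presence of such points became one of the classical problems of multidimensional systems theory (see the survey [Bo] for the background).

Dautov [D] obtained partial results and suggested continuity on the closed bidisc as the criterion. The closest earlier work is that of Tsikh [Ts]. From the asymptotics of the Maclaurin coefficients he proved that, for $N=2$, a Hölder condition of order $1/2$ is sufficient and no smaller order is. That condition is not necessary. Integrability and boundedness of $P/Q$ were studied in [Kn], [BKPS] and [Ko], and we use the local description of $Q$ developed there. To our knowledge, no necessary and sufficient condition covering all denominators was known for BIBO stability, nor for any other $p\ne2$.

Theorem 1.2 gives such a condition for $N=2$ and all $p$, including the critical exponents. The deciding geometric feature is how much the zero set of $Q$ bends before it leaves the torus. The proof draws on Thomée's analysis of difference schemes [Th], the Carleson–Sjölin theorem [CS], [H], Fefferman's argument for the disc multiplier [F], and a summation method of Pramanik, Rogers and Seeger [PRS]. For $N\ge3$ our results are less complete: they concern BIBO stability only, and the criterion is an integral condition, not a finite test.

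Section 1 defines the invariants and states the criterion. Sections 2 and 3 prove its sufficiency and necessity. Section 4 contains consequences and examples, and Section 5 treats arbitrary $N$.

Let $M_p$ be the algebra of Fourier multipliers of $L^p(\mathbb R^2)$. We have $M_p=M_{p'}$, and the norm is invariant under affine changes of variables. By transference [Jo], $\theta$ is $\ell^p$-stable if and only if every point of $\mathbb T^2$ admits a smooth cutoff $\chi$ of small support, equal to $1$ near the point, such that $\chi\theta\in M_p$ in angular coordinates. We put

$$\lambda(p)=\Big|\frac2p-1\Big|-\frac12 .$$

## 1. Singular branches and the stability criterion

### 1.1. The invariants of a branch

Let $N=2$. Since $\theta$ is bounded, $Q$ has no zeros in $\mathbb D^2$, and $|P|\le C|Q|$ on $\mathbb T^2$. The zeros of $Q$ on $\mathbb T^2$ are therefore common zeros of $P$ and $Q$, and there are finitely many. We call them *singular points*. Near a singular point $\zeta$ put $z_1=\zeta_1e^{iu}$, $z_2=\zeta_2e^{iv}$, and regard $P,Q,\theta$ as functions of $(u,v)$.

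**Proposition 1.1** ([Kn], [BKPS]). *For small $u$, the zeros of $Q(u,\cdot)$ near $0$ are given by convergent Puiseux series*

$$v_j(u)=q_j(u)+u^{2L_j}(\tau_j+o(1)),\qquad \operatorname{Im}\tau_j<0,$$

*where $L_j\ge1$ is an integer and $q_j$ is a real polynomial of degree less than $2L_j$ with $q_j(0)=0$.*

The cited papers use Cayley coordinates. The real-analytic substitution $u\mapsto\tan(u/2)$ in each variable preserves this form.

A *branch* of $\theta$ is a pair $b=(q,L)$ that occurs among the $(q_j,L_j)$ at some singular point. Several zeros may belong to one branch. Let $s$ be the lowest degree $\geq2$ of a nonzero term of $q$, and let $s=2L$ if $q$ is linear. The *bending* of the branch is

$$\sigma=2L-s\ge0 .$$

Substitution of $v=q(u)+u^{2L}\tau$ turns $P$ and $Q$ into power series in $u$ whose coefficients are polynomials in $\tau$. Let $Q_0(\tau)$ be the first nonzero coefficient for $Q$. Its zeros are the finite limits of $(v_j(u)-q(u))/u^{2L}$. If $L_j<L$ there is no finite limit, and if $L_j>L$ a finite limit is real. Hence the non-real zeros of $Q_0$ are exactly the $\tau_j$ belonging to $b$. Locally uniformly off the zeros of $Q_0$,

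$$F(u,\tau):=\theta\big(u,q(u)+u^{2L}\tau\big)=\sum_{\mu\ge0}u^\mu F_\mu(\tau), \tag{1.1}$$

with rational functions $F_\mu$. Negative powers of $u$ are absent because $\theta$ is bounded. The *order* of the branch is

$$\nu=\min\{\mu:\ F_\mu\text{ has a non-real pole}\}.$$

**Theorem 1.2.** *Let $\theta$ be a bounded rational function on $\mathbb D^2$.*

(i) *$\theta$ is BIBO stable if and only if every branch satisfies $\nu>\sigma/2$.*

(ii) *For $1<p<\infty$, $p\ne2$, $\theta$ is $\ell^p$-stable if and only if every branch with $\sigma>0$ satisfies $\nu>0$ and $\nu\ge\sigma\lambda(p)$.*

**Remark 1.3.** The branches are found by the Newton–Puiseux procedure, and only the $F_\mu$ with $\mu\le\sigma/2$ have to be inspected. For algebraic coefficients the theorem therefore gives a terminating algorithm.

### 1.2. The principal part of a branch

**Lemma 1.4.** *Near a singular point, for real $u\neq0$ and real $v$, we have $\theta=\theta_0+\sum_b\theta_b$. Here $\theta_0$ is analytic at the origin, and*

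$$\theta_b(u,v)=u^\nu\,\Pi(u,\tau)=\int_0^\infty e^{i\eta(v-q(u))}\,u^{2L+\nu}\,a(u,\eta u^{2L})\,d\eta,\qquad \tau=\frac{v-q(u)}{u^{2L}} . \tag{1.2}$$

*For some $c>0$ and all $j,k\geq 0$, uniformly for small $u$, real $\tau$ and $r\ge0$,*

$$|\partial_u^j\partial_\tau^k\Pi(u,\tau)|\lesssim(1+|\tau|)^{-1-k},\qquad|\partial_u^j\partial_r^ka(u,r)|\lesssim e^{-cr}.$$

*Proof.* By Weierstrass division, $\theta$ is an analytic function $\theta_0$ plus a function that is rational in $v$, vanishes at infinity, and has poles only at the $v_j(u)$. Let $\theta_b$ be the sum of its principal parts at the poles belonging to $b$.

Choose a contour $\Gamma$ in the open lower half-plane surrounding the corresponding $\tau_j$. For small $u$ it surrounds exactly the poles of $F(u,\cdot)$ that come from $b$. Therefore

$$\theta_b(u,v)=\frac1{2\pi i}\oint_\Gamma\frac{F(u,\tau')}{\tau-\tau'}\,d\tau' .$$

The terms of (1.1) with $\mu<\nu$ contribute nothing. So $F$ may be replaced by $u^\nu\widetilde F$, where $\widetilde F$ is holomorphic near $\{0\}\times\Gamma$. This gives $\Pi$ and its bounds.

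Next insert $(\tau-\tau')^{-1}=-i\int_0^\infty e^{ir(\tau-\tau')}dr$ and substitute $r=\eta u^{2L}$. We obtain (1.2) with

$$a(u,r)=-\frac1{2\pi}\oint_\Gamma\widetilde F(u,\tau')e^{-ir\tau'}d\tau',$$

and the bounds for $a$ follow. ∎

A shear does not change multiplier norms. When working with one branch we may thus assume $q'(0)=0$. Put

$$q_\rho(U)=\rho^{-s}q(\rho U).$$

If $\sigma=0$, then $q_\rho=0$. If $\sigma>0$, then $q_\rho$ tends, as $\rho\to0$, to a nonzero multiple $q_*$ of $U^s$. In that case $|q_\rho''|\asymp1$ on $1/4\le|U|\le4$ for small $\rho$.

## 2. Sufficiency of the criterion

### 2.1. A model multiplier

Let $\beta(U,r)$ range over a bounded set of $C^\infty$ functions supported in $\{1/2\le|U|\le2,\ 1/2\le r\le2\}$. For small $\rho$ and $\Lambda>0$ set

$$n(U,V)=\int e^{i\Lambda r(V-q_\rho(U))}\beta(U,r)\,dr. \tag{2.1}$$

Up to a reflection, its convolution kernel is

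$$K(\xi,\eta)=\frac1{2\pi\Lambda}\int e^{-i\xi U-i\eta q_\rho(U)}\beta(U,\eta/\Lambda)\,dU. \tag{2.2}$$

**Lemma 2.1.** *The following hold uniformly in $\beta$, $\rho$ and $\Lambda$.*

(a) *$\|n\|_{M_\infty}\lesssim(1+\Lambda)^{1/2}$.*

(b) *Let $\Lambda\ge1$. Outside a square $|\xi|,|\eta|\le C\Lambda$, the kernel has $L^1$ norm $O(\Lambda^{-m})$ for every $m$. Its first derivatives are again of the form (2.2).*

(c) *Let $\sigma>0$. Then $\|n\|_{M_p}\lesssim(1+\Lambda)^{\lambda(p)}$ for $4<p<\infty$. Also $\|n\|_{M_p}\lesssim_\varepsilon(1+\Lambda)^\varepsilon$ for $2\le p\le4$ and every $\varepsilon>0$.*

*Proof.* For (a), apply the inequality $\|\hat g\|_1\lesssim\|g\|_2^{1/2}\|g'\|_2^{1/2}$ in (2.2) for each $\eta$, and integrate over $\eta\asymp\Lambda$. Part (b) follows by integration by parts and by differentiation under the integral sign.

Part (c) is the Carleson–Sjölin estimate, and we recall its derivation. We may assume that $\Lambda\ge1$ and that $U$ has one sign. By stationary phase, up to a kernel of rapidly decreasing $L^1$ norm,

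$$K(\Lambda w)=\Lambda^{-3/2}e^{i\Lambda\Phi(w)}h(w).$$

Here $h$ lies in a bounded set of $C_c^\infty$, and $\nabla\Phi(w)=-(U_w,q_\rho(U_w))$, where $U_w$ is the critical point. For fixed $w_2$ the map $w_1\mapsto U_w$ has nonzero derivative.

Hörmander's theorem [H] states the following. Suppose that $y\mapsto\nabla_w\Psi(w,y)$ is a regular plane curve with nonzero curvature for each $w$. Then an oscillatory integral operator with phase $\Lambda\Psi$ and smooth compactly supported amplitude has norm $O(\Lambda^{-2/p})$ from $L^p(\mathbb R)$ to $L^p(\mathbb R^2)$, for $p>4$. The bound is uniform over compact families of phases and amplitudes.

Rescale the convolution by $\Lambda$ and localize to unit squares. Apply the theorem to $\Psi(w,y)=\Phi(w-(y,y'))$ for each fixed $y'$, and integrate in $y'$. The resulting bound is $\Lambda^{2-3/2-2/p}=\Lambda^{\lambda(p)}$. The range $2\le p\le4$ follows by interpolation with the trivial $L^2$ bound. ∎

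### 2.2. Summation at the critical exponent

The next lemma adapts the sharp-function argument of [PRS].

**Lemma 2.2.** *Let $\sigma>0$ and $4<p<\infty$. Let $n_k$ be of the form (2.1) with $\rho=2^{-k}$ and $\Lambda=\Lambda_k=c_0\,2^{k\sigma}\ge1$. Then finite sums*

$$\sum_k\Lambda_k^{-\lambda(p)}\,n_k(2^ku,2^{ks}v)$$

*are bounded in $M_p$, uniformly in $c_0$ and in the number of terms.*

*Proof.* Let $T_k$ be the operator of the $k$-th summand, and let $g$ be a Schwartz function. Let $g_k$ be a smooth Fourier restriction of $g$ to $|u|\asymp2^{-k}$ such that $T_kg=T_kg_k$. Interpolation between $L^2$ and $L^\infty$ gives

$$S:=\Big(\sum_k\|g_k\|_p^p\Big)^{1/p}\lesssim\|g\|_p .$$

Let $E_j$ denote averaging over the dyadic boxes of size $2^j\times2^{js}$. Let $M$ be the maximal operator over all translates of such boxes. Put $G=\sum T_kg_k$. By the Fefferman–Stein inequality it suffices to prove

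$$\big\|\sup_jE_j|G-E_jG|\big\|_p\lesssim S .$$

*Terms with $k>j$.* Write $\nabla_k=(2^k\partial_1,2^{ks}\partial_2)$. By Poincaré's inequality these terms contribute at most

$$C\sum_{k>j}2^{j-k}M(\nabla_kT_kg_k)\lesssim\sup_kM(\nabla_kT_kg_k).$$

By Lemma 2.1(b),(c), the $L^p$ norm of the right-hand side is $O(S)$.

*Terms with $k\le j$.* These contribute at most $2\sum_{k\le j}E_j|T_kg_k|$. Fix $p_0\in(4,p)$ and put $\gamma=2/p_0-2/p$.

Write $T_k=T_k'+T_k''$, where the kernel of $T'_k$ is supported in a box $R_k$ of size $C\Lambda_k2^k\times C\Lambda_k2^{ks}$, and the kernel of $T_k''$ has $L^1$ norm $O(\Lambda_k^{-1})$. Since $\sum\Lambda_k^{-1}\lesssim1$, the operators $T_k''$ contribute $O(S)$. By Lemma 2.1(c),

$$\|T_k'\|_{L^{p_0}\to L^{p_0}}\lesssim\Lambda_k^{-\gamma}.$$

On a dyadic box $\Omega$ of generation $k+l$, $l\ge0$, Hölder's inequality therefore gives

$$E_{k+l}|T_k'f|\lesssim\Lambda_k^{-\gamma}\,(1+\Lambda_k2^{-l})^{2/p_0}\Big(\frac1{|\Omega+R_k|}\int_{\Omega+R_k}|f|^{p_0}\Big)^{1/p_0}. \tag{2.3}$$

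If $2^l\ge\Lambda_k$, the right-hand side is at most $C\Lambda_k^{-\gamma}(M|f|^{p_0})^{1/p_0}$. Since $p>p_0$ and $\sum\Lambda_k^{-\gamma}\lesssim1$, all such terms together contribute $O(S)$.

If $2^l<\Lambda_k$, then by (2.3) the sublinear operator $f\mapsto E_{k+l}|T'_kf|$ has norm $O(2^{-2l/p_0}\Lambda_k^{2/p})$ on $L^\infty$. Its norm on $L^{p_0}$ is $O(\Lambda_k^{-\gamma})$. On interpolating, the powers of $\Lambda_k$ cancel, and its norm on $L^p$ is $O(2^{-\gamma l})$. These terms contribute at most

$$\sum_{l\ge0}\Big\|\sup_{k:\ \Lambda_k>2^l}E_{k+l}|T_k'g_k|\Big\|_p\lesssim\sum_{l\ge0}2^{-\gamma l}S\lesssim S .\qquad∎$$

### 2.3. Proof of sufficiency

Away from the singular points $\theta$ is smooth. By Lemma 1.4 it is enough to show that $\chi(u)\theta_b\in M_p$ for each branch, where $\chi$ is a cutoff near $0$. By duality we take $p>2$.

If $\sigma=0$ and $p<\infty$, then $\theta_b=u^\nu\Pi(u,v/u^{2L})$. All the derivatives $(u\partial_u)^j(v\partial_v)^k(\chi\theta_b)$ are bounded, so the Marcinkiewicz multiplier theorem applies.

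In the other cases, choose a smooth $\psi$ supported in $1/2\le|u|\le2$ with $\sum_k\psi(2^ku)=1$ for $u\ne0$. Let $\chi(u)=\sum_{k\ge k_0}\psi(2^ku)$ with $k_0$ large. For $\rho=2^{-k}$ insert the partition of unity $\sum_{j\in\mathbb Z}\psi(2^{-j}\rho^{2L}\eta)$ into (1.2). After the substitution

$$u=\rho U,\qquad v=\rho^sV,\qquad\eta=2^j\rho^{-2L}r,$$

we obtain

$$\chi\theta_b=\sum_{j\in\mathbb Z}\ \sum_{k\ge k_0}w_j\,2^{-k\nu}\,n_{k,j}(2^ku,2^{ks}v),\qquad w_j=2^j\exp(-c'2^j), \tag{2.4}$$

for some $c'>0$. Each $n_{k,j}$ is of the form (2.1) with $\Lambda=2^{j+k\sigma}$. The series converges boundedly for $u\ne0$.

If $p=\infty$ and $\nu>\sigma/2$, then (2.4) converges absolutely in $M_\infty$ by Lemma 2.1(a). If $p<\infty$, $\sigma>0$ and $\nu>\max(0,\sigma\lambda(p))$, it converges absolutely in $M_p$ by Lemma 2.1(c).

It remains to treat $\nu=\sigma\lambda(p)>0$, where $4<p<\infty$. Fix $j$. By Lemma 2.1(a), the terms of the inner sum with $\Lambda<1$ have total norm $O(w_j)$. In the remaining terms $2^{-k\nu}=2^{j\lambda(p)}\Lambda^{-\lambda(p)}$, so Lemma 2.2 bounds their sum by $Cw_j2^{j\lambda(p)}$. Both bounds are summable in $j$. ∎

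## 3. Necessity of the criterion

Let $1\le p<2$. Suppose that $m=\chi\theta\in M_p$, where $\chi=1$ near a singular point, and fix a branch at that point.

### 3.1. Testing along the branch

Let $\nu'\le\nu$ be the least $\mu$ for which $F_\mu$ is not a polynomial. Choose a compact real interval $J$ free of zeros of $Q_0$. There is $\kappa\in C_c^\infty(J)$ that annihilates the polynomials $1,F_0,\dots,F_{\nu'-1}$ and satisfies $\int\kappa F_{\nu'}=1$. Take a nonzero $\psi\ge0$ in $C_c^\infty(1,2)$ and set

$$\Theta_\rho(u,v)=\rho^{-1}u^{-2L}\,\psi(u/\rho)\,\kappa\Big(\frac{v-q(u)}{u^{2L}}\Big).$$

By (1.1), for small $\rho$,

$$\Big|\iint m\,\Theta_\rho\Big|\asymp\rho^{\nu'}. \tag{3.1}$$

The Fourier transform of $\Theta_\rho$ is

$$\widehat\Theta_\rho(\xi,\eta)=\int\psi(U)\,\hat\kappa(\eta\rho^{2L}U^{2L})\,e^{-i\xi\rho U-i\eta\rho^sq_\rho(U)}\,dU .$$

Put $\varepsilon=|\eta|\rho^{2L}$. Since $\hat\kappa(0)=0$, the amplitude has supremum and variation $O(\min(\varepsilon,\varepsilon^{-1}))$. If $\sigma>0$, the second derivative of the phase has size $\varepsilon\rho^{-\sigma}$. Van der Corput's lemma, or the trivial estimate when $\sigma=0$, yields

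$$|\widehat\Theta_\rho(\xi,\eta)|\lesssim\rho^{\sigma/2}\min(\varepsilon^{1/2},\varepsilon^{-1}). \tag{3.2}$$

*The case $p=1$.* Here $m$ is the Fourier transform of an integrable function. By (3.2), the sum of $\rho^{-\sigma/2}|\widehat\Theta_\rho|$ over small dyadic $\rho$ is uniformly bounded. Together with (3.1) this gives $\sum\rho^{\nu'-\sigma/2}<\infty$. Hence $\nu\ge\nu'>\sigma/2$, and part (i) of the theorem is proved.

*The case $1<p<2$.* The function $\Theta_\rho$ is supported in a box $|u|\le2\rho$, $|v|\le C\rho^s$. Choose $\varphi$ whose Fourier transform equals $1$ on this box, with $\|\varphi\|_p\lesssim\rho^{(1+s)/p'}$.

We have $\|\widehat\Theta_\rho\|_2^2\asymp\rho^{-1-2L}$ and $\|\widehat\Theta_\rho\|_\infty\lesssim\rho^{\sigma/2}$. Therefore

$$\rho^{\nu'}\lesssim\|m\|_{M_p}\|\varphi\|_p\|\widehat\Theta_\rho\|_{p'}\lesssim\rho^{(1+s)/p'}\,\rho^{\frac\sigma2(1-2/p')-(1+2L)/p'}=\rho^{\sigma\lambda(p)} .$$

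Thus $\nu\ge\nu'\ge\sigma\lambda(p)$.

### 3.2. A bent branch cannot have order zero

Suppose that $1<p<2$, $\sigma>0$ and $\nu=0$. We adapt Fefferman's argument [F].

The function $F_0$ is bounded on $\mathbb R$ and has at least one pole. All its poles lie in the lower half-plane. Hence

$$F_0(\tau)=c+\int_0^\infty k(r)e^{ir\tau}dr,$$

where $k$ is a nonzero exponential polynomial.

For $U\in[1,2]$ consider the rescaled multiplier

$$(u,v)\mapsto m\big(\rho U+\rho^{1+\sigma}u,\ q(\rho U)+\rho^{2L}v\big).$$

As $\rho\to0$ it converges, boundedly and almost everywhere, to $F_0(\langle d_U,(u,v)\rangle)$, where

$$d_U=U^{-2L}(-q_*'(U),1).$$

The operator with this limiting multiplier is

$$T_Ug(w)=c\,g(w)+\int_0^\infty k(r)\,g(w+rd_U)\,dr .$$

The linear part of the rescaling does not depend on $U$, and translating a multiplier amounts to modulating the functions. The Marcinkiewicz–Zygmund theorem and Fatou's lemma therefore give

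$$\Big\|\Big(\sum_j|T_{U_j}g_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_p \tag{3.3}$$

for any finite family $U_j\in[1,2]$, with $C$ independent of the family.

Since $s\ge2$, the directions of the $d_U$ fill an arc. After a linear change of variables, this arc contains all the directions used in the Besicovitch construction [St, Ch. X, §1]. For any $\varepsilon,h>0$ that construction provides rectangles $R_j$ of length $h$, parallel to vectors $d_{U_j}$, with two properties:

- $|\bigcup R_j|\le\varepsilon\sum|R_j|$;
- the translates $\widetilde R_j=R_j-2h\,d_{U_j}/|d_{U_j}|$ are pairwise disjoint.

Near $0$ we have $k(r)\sim c_1r^l$ for some $c_1\ne0$ and $l\geq0$. For a fixed small $h$ it follows that $|T_{U_j}1_{R_j}|\ge c_2>0$ on $\widetilde R_j$, with $c_2$ independent of $\varepsilon$. Now (3.3) and Hölder's inequality give

$$\sum_j|R_j|\lesssim\int\Big(\sum_j1_{R_j}\Big)^{p/2}\le\varepsilon^{1-p/2}\sum_j|R_j| .$$

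This is impossible for small $\varepsilon$. The proof of Theorem 1.2 is complete. ∎

## 4. The range of stability of a two-parametric system

Let $\delta$ be the minimum of $\nu/\sigma$ over the branches with $\sigma>0$, and let $\delta=\infty$ if there are none. Theorem 1.2 leaves four possibilities.

**Corollary 4.1.** *The set of $p$ for which $\theta$ is $\ell^p$-stable is*

- *$\{2\}$, if $\delta=0$;*
- *the closed interval $[p_*,p_*']$ with $p_*=4/(3+2\delta)$, if $0<\delta<1/2$;*
- *$(1,\infty)$ or $[1,\infty]$, if $\delta\ge1/2$, the latter exactly when all branches have $\nu>\sigma/2$.*

**Corollary 4.2.** *If $\theta$ is continuous on $\overline{\mathbb D}{}^2$, it is $\ell^p$-stable for $4/3\le p\le4$. If it satisfies a Hölder condition of order $1/2$, it is BIBO stable.*

*Proof.* Compare the values of (1.1) at two points $\tau\in J$. Continuity forces $F_0$ to be constant, so $\nu\ge1$. The Hölder condition forces $F_\mu$ to be constant for $\mu<L$, so $\nu\ge L>\sigma/2$. ∎

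The second assertion is Tsikh's theorem for rational functions. The first is the correct replacement for the continuity criterion. Example 4.4 shows that its range cannot be enlarged.

**Corollary 4.3.** *Let $\theta$ be inner, as it is for a finite-dimensional conservative system with scalar input and output. Then $\theta$ is BIBO stable if and only if it has no singular points. For $1<p<\infty$, $p\neq2$, it is $\ell^p$-stable if and only if $\sigma=0$ for all branches.*

*Proof.* On the torus, $\theta$ is a unimodular multiple of a monomial times $\overline Q/Q$. Thus $F_0=c\,\overline{Q_0}/Q_0$ on $\mathbb R$, with $|c|=1$. The non-real zeros of $Q_0$ lie in the lower half-plane, so they do not cancel. Hence $\nu=0$ for every branch. ∎

**Example 4.4.** For $L\ge2$ put

$$f_L(z)=c\,\frac{2z-i}{2+iz}\,\Big(z^L-\big(-\tfrac14\big)^L(1-z)^{2L}\Big),$$

where $|c|=1$ is chosen so that $f_L(1)=1$. Then

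$$|f_L(e^{iu})|=1-\sin^{2L}(u/2),\qquad\frac d{du}\arg f_L(e^{iu})=L+\frac3{5-4\sin u}\quad\text{near }u=0 .$$

For an integer $\nu\ge0$ consider

$$\theta(z)=\frac{z_2(1-z_1)^{2L+\nu}}{1-z_2f_L(z_1)} .$$

This function is bounded on $\mathbb D^2$, and it is continuous on the closure when $\nu\ge1$. It has a single branch, at $(1,1)$, with $s=2$, bending $2L-2$ and order $\nu$. In particular:

| $L$ | $\nu$ | exponents of stability |
|---|---|---|
| $2$ | $0$ | $p=2$ |
| $3$ | $1$ | $8/7\le p\le8$ |
| $2$ | $1$ | $1<p<\infty$ |
| $2$ | $2$ | $1\le p\le\infty$ |

Every rational $p_*\in(1,4/3)$ occurs in this family.

## 5. Systems with an arbitrary number of parameters

Let $N\ge2$, and let $\theta$ be bounded and rational on $\mathbb D^N$. Both results of this section rest on the observation behind Zygmund's theorem on absolutely convergent Fourier series [Z]. If $g$ has boundedly many intervals of monotonicity, then

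$$\|\Delta_hg\|_1\le h\operatorname{Var}g\lesssim h\|g\|_\infty, \tag{5.1}$$

where $\Delta_hg=g(\cdot+h)-g$. For complex $g$ the hypothesis is imposed on the real and imaginary parts.

Define a function on $\mathbb R^N$ and its integrals over hyperplanes by

$$g(\xi)=\theta(e^{i\xi_1},\dots,e^{i\xi_N})\prod_{k=1}^N(16-\xi_k^2)_+,\qquad R_\omega(y)=\int_{\langle\omega,\xi\rangle=y}g\qquad(\omega\in S^{N-1}).$$

We set $g=0$ at the zeros of $Q$.

**Theorem 5.1.** *The function $\theta$ is BIBO stable if and only if*

$$\int_{S^{N-1}}\int_0^1\|\Delta_h^NR_\omega\|_\infty\,\frac{dh}{h^N}\,d\omega<\infty .$$

*Proof.* The window in the definition of $g$ has an integrable Fourier transform, and it is smooth and positive near $[-\pi,\pi]^N$. So BIBO stability is equivalent to $\hat g\in L^1$. In polar coordinates $\hat g(r\omega)=\widehat R_\omega(r)$. It therefore suffices to prove, uniformly in $\omega$, that

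$$\int|\widehat R_\omega(r)|\,|r|^{N-1}dr\asymp\int_0^\infty\|\Delta_h^NR_\omega\|_\infty\,\frac{dh}{h^N}. \tag{5.2}$$

The part $h\geq1$ of the last integral is bounded, because $R_\omega$ is.

The right-hand side of (5.2) is dominated by the left, since

$$\|\Delta_h^NR_\omega\|_\infty\lesssim\int|\widehat R_\omega(r)|\min(1,h|r|)^Ndr .$$

For the converse, note that $g$ is bounded, compactly supported and globally subanalytic. By [CLR], the function $(\omega,y)\mapsto R_\omega(y)$ is definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$. Hence (5.1) applies to $\Delta_h^NR_\omega$ with a constant independent of $\omega$ and $h$. For $h=1/|r|$ we get

$$|\widehat R_\omega(r)|\lesssim\|\Delta_h^{N+1}R_\omega\|_1\lesssim h\|\Delta_h^NR_\omega\|_\infty .$$

Integration against $|r|^{N-1}dr$ completes the proof of (5.2). ∎

We say that $\theta$ has *smoothness $\alpha$* if, for some integer $k>\alpha$, its $k$-th differences in each angular variable are $O(h^\alpha)$ uniformly on $\mathbb T^N$. For general functions, Bernstein's theorem on absolute convergence requires $\alpha>N/2$. The following theorem extends Tsikh's result to all $N$.

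**Theorem 5.2.** *If $\theta$ has smoothness $(N-1)/2$, it is BIBO stable. No smaller order of smoothness is sufficient.*

*Proof.* We may take $k>N$. Let $\Delta_h$ act in one fixed variable. On each circle in that direction, $\Delta_h^k\theta$ is a rational function of bounded degree. By (5.1),

$$\int_{\text{circle}}|\Delta_h^{k+1}\theta|^2\le\|\Delta_h^{k+1}\theta\|_\infty\|\Delta_h^{k+1}\theta\|_{L^1(\text{circle})}\lesssim h^N .$$

The zeros of $Q$ on $\mathbb T^N$ are common zeros of $P$ and $Q$, so they form a set of dimension at most $N-2$. The minimum of $|Q|$ over a circle is thus a continuous semialgebraic function on $\mathbb T^{N-1}$ that vanishes only on a null set. By the Łojasiewicz inequality, the circles on which this minimum is below $h^\varepsilon$ have measure $O(h^{c\varepsilon})$ for some $c>0$.

On all other circles $|\Delta_h^{k+1}\theta|\lesssim h^{k+1-(k+2)\varepsilon}\le h^N$, provided $\varepsilon$ is small. Consequently $\|\Delta_h^{k+1}\theta\|_2^2\lesssim h^{N+\varepsilon'}$ in every variable, for some $\varepsilon'>0$. So $\theta$ lies in a Sobolev space of order greater than $N/2$, and its coefficients are absolutely summable.

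For sharpness, take $f_L$ from Example 4.4 and put

$$\gamma=L-1+\Big\lfloor\frac{2L}{N-1}\Big\rfloor,\qquad g_n(z)=(1-z)^\gamma f_L(z)^n,\qquad\theta=\sum_{n\ge0}z_N^{n+1}\prod_{j<N}g_n(z_j).$$

This $\theta$ is rational. On the circle, the $l$-th derivative of $g_n$ is $O(n^{\,l-\gamma/2L})$. Grouping the terms into dyadic blocks shows that, for large $L$, $\theta$ is bounded and has smoothness

$$\alpha_L=\frac{(N-1)\gamma}{2L}-1 .$$

Moreover $\alpha_L\to(N-1)/2$ as $L\to\infty$.

On the other hand, $\|g_n\|_2^2\asymp n^{-(2\gamma+1)/2L}$. By van der Corput's lemma, the Fourier coefficients of $g_n$ are $O(n^{-\gamma/2L-1/2})$. Therefore

$$\|\hat g_n\|_{\ell^1}\ge\frac{\|g_n\|_2^2}{\|\hat g_n\|_{\ell^\infty}}\gtrsim n^{-(\gamma+1-L)/2L}\ge n^{-1/(N-1)} .$$

Hence $\sum_n\|\hat g_n\|_{\ell^1}^{N-1}=\infty$, and $\theta$ is not BIBO stable. ∎

**Remark 5.3.** We do not know whether a finite algebraic test like Theorem 1.2 exists for $N\ge3$.
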